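\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{eg}[defn]{Example}
\newtheorem{cor}[defn]{Corollary}

\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\lm}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rhom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
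\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\oy}{\mathcal{O}_Y}
\newcommand{\w}{\omega}
\newcommand{\done}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\begin{center}
  \LARGE \textbf{Non-commutative Mori contractions and ruledness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan and Nyman contracted a $K$-non-effective rational curve of self-intersection zero on a non-commutative smooth proper surface, and left open whether the contraction is a $\PP^1$-fibration. We extend their theorem to $K$-negative rational curves and answer this question. A non-commutative smooth projective surface with such a contraction is birationally ruled, unless its function field is finite over its centre. If the curve is extremal, then the surface is a non-commutative ruled surface in the sense of Van den Bergh and the contraction is its ruling. These results hold in every characteristic. An example shows that the last one fails for surfaces which are merely proper.
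\end{abstract}

We work over an algebraically closed field $k$ of arbitrary characteristic. Functors are $k$-linear and bimodules are $k$-central.

\section{Introduction}

A commutative ruled surface can be recognised from a single curve on it. Let $C$ be an irreducible curve on a smooth projective surface $Y$ with $K_Y.C<0$ and $C^2=0$. Then $C$ is a fibre of a morphism to a smooth curve, and $Y$ is birationally ruled. If $C$ is also extremal, that morphism is a $\PP^1$-bundle [KM, theorem~1.28(2)]. Artin's conjecture [A] predicts, roughly, that a non-commutative surface which is not finite over its centre is birationally ruled. A non-commutative criterion of this kind is therefore wanted.

Chan and Nyman [CN] constructed the morphism. In their terminology, a {\em rational curve} on a non-commutative smooth proper surface $Y$ is a 1-pure quotient $M$ of $\oy$ with $h^0(M)=1$ and $h^1(M)=0$. It is {\em $K$-non-effective} if $h^0(M\otimes\w_Y)=0$. A {\em point on $M$} is a simple zero-dimensional quotient of $M$. The {\em Hilbert system} of $M$ is the universal family over the irreducible components of $\Hilb\oy$ through $M$.

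\begin{thm} \label{tCN}
[CN, theorem~1.2] Let $M$ be a 1-critical $K$-non-effective rational curve on a non-commutative smooth proper surface $Y$. If $M^2=0$ and $M.P\geq0$ for all points $P$ on $M$, then the Hilbert system of $M$ defines a morphism from $Y$ to a generically smooth projective curve.
\end{thm}

Whether $Y$ is then ruled in any sense is left open in [CN]. The last part of that paper studies the natural map $\nu:\oy\lm f^*\ox$ of the contraction $f:Y\lm X$. Injectivity of $\nu$, smoothness of $X$ and bijectivity of $\nu$ are each proved there under further hypotheses on the fibres [CN, theorem~19.7, proposition~20.6, theorem~21.3].

Put $K_Y.M=\chi(M\otimes\w_Y)-\chi(M)$. A $K$-non-effective rational curve has $K_Y.M=-1-h^1(M\otimes\w_Y)<0$, so our main result contains theorem~\ref{tCN}.

\begin{thm} \label{tmain}
Let $M$ be a 1-critical rational curve on a non-commutative smooth proper surface $Y$. Suppose that $K_Y.M<0$, that $M^2=0$ and that $M.P\geq 0$ for all points $P$ on $M$.
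\begin{enumerate}
\item There is a flat morphism $f:Y\lm X$ to a smooth projective curve whose fibres are the members of the Hilbert system of $M$.
\end{enumerate}
Suppose also that $Y$ is a non-commutative smooth projective surface.
\begin{enumerate}
\setcounter{enumi}{1}
\item The map $\nu$ is injective and $K_Y.M$ is $-2$ or $-1$.
\item If $K_Y.M=-2$ then $Y$ is birationally ruled. If $K_Y.M=-1$ then $Y$ is birationally ruled or its function field is finite over its centre.
\item Suppose that $K_Y.M=-2$ and all fibres of $f$ are 1-critical. Then $Y$ is a non-commutative ruled surface and $f$ is its ruling. Moreover, $\nu$ is an isomorphism and $X$ is a connected component of $\Hilb\oy$.
\end{enumerate}
\end{thm}

The hypotheses of iv) hold whenever $M$ is extremal in the sense of [CN, definition~21.2], so iv) is the missing analogue of the commutative theorem. Example~\ref{ecounter} shows that it is false without projectivity. For the need for the condition on points, see [CN, proposition~10.3]. Outside case iv), we determine $Y$ only birationally.

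The closest later work is the following. Chan and Chan [CC] computed the contraction for a large class of ruled orders. Van den Bergh [VdB] proved that deformations of Hirzebruch surfaces are ruled, and Rains [Ra] developed the birational geometry of blow-ups of ruled surfaces. Nyman [Ny] characterised the generic fibres of ruled surfaces by the existence of an ample sequence of objects linked by Euler sequences. Our task is to produce such a structure from one curve.

There are two difficulties. We do not know in advance that $M$ has any points, and the intersection product of curves is not assumed symmetric. We therefore pass to the generic fibre of $f$ and study the category perpendicular to $f^*\ox$, in the spirit of Geigle and Lenzing [GL]. This yields an object playing the role of $\calo(-1)$ on $\PP^1$. A growth estimate, which is a graded version of a theorem of Bell [Bell], shows that its endomorphism ring is the function field of a second curve. Criticality of $M$ and Serre duality then force the bimodule linking the two function fields to have dimensions $(2,2)$ or $(1,4)$.

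Part~I collects the tools. Part~II proves statements i)--iii), and part~III treats the extremal case.

\textbf{Notation:} Unadorned $\Hom$ and $\Ext$ are computed in $\Mod Y$, and $\mo Y$ is the category of noetherian $Y$-modules. We write $\tau=-\otimes\w_Y$. For all $N,N'\in\mo Y$ we put
$$\xi(N,N')=\sum_i(-1)^i\dim\Ext^i(N,N'),\quad N.N'=-\xi(N,N'),\quad \chi(N)=\xi(\oy,N).$$

\part{Tools}

We first recall what is needed from [CN] and [VdB]. We then give two finiteness results, one for families of modules and one for division subalgebras of the function field.

\section{Background} \label{sback}

Let $Y$ be a non-commutative smooth proper surface [CN, section~3]. Thus $\Mod Y$ has global dimension two, and $\tau$ is a dimension preserving auto-equivalence with $\Ext^i(N,N')\simeq\Ext^{2-i}(N',\tau N)^*$ on $\mo Y$. In particular $N.\tau N'=N'.N$. By [CN, corollary~3.3], $H^2$ vanishes on modules of dimension $\leq1$, and a zero-dimensional module $P$ has $H^1(P)=0$ and $\chi(P)>0$. This gives the

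\begin{lemma} \label{lcrit}
A non-zero map $G\lm G'$ of 1-critical modules is injective with cokernel of dimension $\leq0$. Hence $\chi(G)\leq\chi(G')$, with equality only if the map is an isomorphism.
\end{lemma}

Let $f:Y\lm X$ be a flat morphism to a smooth projective curve, so $f^*$ is exact, preserves noetherian objects and has a right adjoint $f_*$. The $R^if_*$ preserve noetherian objects and vanish for $i>1$ [CN, lemma~20.1, proposition~20.2]. Adjunction and Serre duality on $Y$ and $X$ give, for $N\in\mo Y$, $\calf\in\mo X$ and $x\in X$,
\begin{gather}
\Ext^i(N,\tau f^*\calf)\simeq\Hom_{D(X)}(Rf_*N,\calf\otimes\w_X[i-1]), \label{edual}\\
f^*\calo_x.N=\rk f_*N-\rk R^1f_*N. \label{erank}
\end{gather}
The isomorphism is natural in $N$ and $\calf$. It shows that $R^1f_*N\neq0$ precisely when $N$ has a non-zero map to some $\tau f^*\calo_x$.

Suppose now that $Y=\proj A$ is a non-commutative smooth projective surface [CN, section~4]. Then $A$ is a strongly noetherian connected graded domain of GK-dimension 3, generated in degree one. The dimension of $N\in\mo Y$ is determined by the growth of its Hilbert function $n\mapsto\chi(N(n))$. The dimension function is finitely partitive, so a module $N$ of dimension $\leq1$ has a finite length $\ell(N)$ modulo zero-dimensional modules.

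Let $Q$ be the graded quotient ring of $A$. The {\em function field} of $Y$ is the division ring $D=Q_0$. Localisation gives an exact functor $N\mapsto N_\eta$ from $Y$-modules to right $D$-spaces, and the {\em rank} of $N$ is $\rho(N)=\dim_DN_\eta$. Modules of rank zero will be called {\em torsion}. A noetherian module is torsion exactly when it has dimension $\leq1$ [CN, proposition~4.2], so $\tau$ preserves rank. If $N\in\mo Y$ is torsion-free of rank $r$, clearing denominators gives $\oy(-n)^r\subseteq N\subseteq\oy(n)^r$ for $n\gg0$.

\begin{lemma} \label{lchain}
Let $Y$ be projective and let $N_0\subseteq N_1\subseteq\cdots$ be torsion-free noetherian modules with $\dim N_i/N_0\leq0$ for all $i$. Then the chain stabilises.
\end{lemma}
\textbf{Proof.} Embed $N_0$ in $G=\oy(n)^r$. For $P$ zero-dimensional we have $\Hom(P,G)=\Ext^1(P,G)=0$ [CN, proposition~4.4]. The embedding thus extends uniquely to each $N_i$, and stays injective as $N_i$ is torsion-free. Now use that $G$ is noetherian. \done

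Finally we recall ruled surfaces. As in [VdB, section~3], we allow bimodules over two different schemes. Let $X,X'$ be smooth projective curves and $\cale$ an $(\ox,\calo_{X'})$-bimodule, locally free of rank two on each side. The $\Z$-indexed algebra $\cala=\Sym(\cale)$ is generated by the iterated right adjoints $\cala_{m,m+1}=\cale^{*m}$. Its relations are the images of the units $\calo\lm\cale^{*m}\otimes\cale^{*(m+1)}$. It is noetherian, and $\cala_{mn}$ is locally free of rank $n-m+1$ [VdB]. We call $\proj\cala$ a {\em non-commutative ruled surface}. Its {\em ruling} is the morphism to $X$ with pull-back $-\otimes e_0\cala$.

The generic stalk $W$ of $\cale$ is a $(k(X),k(X'))$-bimodule of dimension two on each side. Every such $W$ arises in this way, since we may extend it to a pure 1-dimensional sheaf on $X\times X'$. The function field of $\proj\cala$ consists of the fractions $ab^{-1}$ with $a,b\in\Sym(W)_{0n}$. We say $Y$ is {\em birationally ruled} if $D$ is isomorphic to such a function field.

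\section{Families over function fields} \label{sfam}

In this section $Y$ is projective, and $F,F'$ are the function fields of smooth projective curves $C,C'$.

An {\em $F$-family} is a noetherian object $U$ of $\Mod Y_F$, the category of $Y$-modules with an action of $F$ [AZ01]. A {\em model} of $U$ is a flat family $\calu\in\mo Y_C$ with generic fibre $U$. Models exist: take the $\calo_C$-span of a noetherian submodule which spans $U$ over $F$. We write $\calu_x$ for the closed fibres. By [CN, proposition~5.2] and its proof, for $N\in\mo Y$ we have
\begin{equation} \label{esemi}
\dim_F\Ext^i(N,U)\leq\dim_k\Ext^i(N,\calu_x).
\end{equation}
Equality holds for generic $x$, and the alternating sums of the two sides agree for all $x$. So all fibres of all models have the same Hilbert function. Their common dimension is the {\em fibre dimension} of $U$. If $U\neq0$ has fibre dimension $\leq0$, then its fibres are non-zero and so $H^0(U)\neq0$.

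If $U'\subseteq U$ is a subfamily, then $\calu\cap U'$ and $\calu/(\calu\cap U')$ are models of $U'$ and $U/U'$, and we get short exact sequences of fibres. Call $U$ {\em critical} if some fibre of some model is 1-critical. In that case every non-zero subfamily has fibre dimension 1, and every proper quotient family has fibre dimension $\leq0$.

If $U$ has fibre dimension $\leq1$, put $\ell_x(U)=\ell(\calu_x)$. This does not depend on the model. Indeed, it suffices to compare models with $\calu(-x)\subseteq\calu'\subseteq\calu$, and then both fibres are built from $\calu/\calu'$ and $\calu'/\calu(-x)$. So $\ell_x$ is additive, and it vanishes exactly on families of fibre dimension $\leq0$.

\begin{lemma} \label{lbimod}
Let $W\neq0$ be an $(F,F')$-bimodule which is finite dimensional over $F'$, and let $U$ be an $F'$-family.
\begin{enumerate}
\item The dimension $h=\dim_FW$ is finite and $W\otimes_{F'}U$ is an $F$-family. For $N\in\mo Y$ we have $\dim_F\Ext^i(N,W\otimes U)=h\dim_{F'}\Ext^i(N,U)$. In particular $U$ and $W\otimes U$ have the same fibre dimension.
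\item If this dimension is $\leq1$, then for each $x\in C$ there are $y_1,\ldots,y_h\in C'$ with $\ell_x(W\otimes U)=\sum_i\ell_{y_i}(U)$. Every point of $C'$ occurs among the $y_i$ for some $x$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} By additivity we may assume that $W$ is a simple $F\otimes_kF'$-module. It is then a field, finite over $F'$ and so also over $F$. It corresponds to a smooth curve with finite maps $p,q$ to $C,C'$. If $\calu$ is a model of $U$, then $p_*q^*\calu$ is a model of $W\otimes U$. Its fibre at $x$ is filtered by the $\calu_{q(z)}$, where $z$ runs through the $h$ points of $p^{-1}(x)$ counted with multiplicity. Finally, $\Ext^i(N,W\otimes U)=W\otimes\Ext^i(N,U)$. \done

\section{Division subalgebras of the function field} \label{sdiv}

In this section $Y=\proj A$ is projective. Bell [Bell] treated the quotient division ring of an affine domain of GK-dimension $<3$. He showed that its division subalgebras of infinite codimension are finitely generated fields of transcendence degree $\leq1$. We prove a version for matrix rings over $D$.

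\begin{lemma} \label{ltsen}
A division $k$-algebra which is finite dimensional on the left over a subfield $F$ of transcendence degree one is commutative.
\end{lemma}
\textbf{Proof.} Its opposite ring embeds in a matrix ring over $F$. So it is finite over its centre by Kaplansky's theorem, and the centre has transcendence degree $\leq1$. Apply Tsen's theorem. \done

\begin{lemma} \label{lfg}
For some $c$, the elements $ab^{-1}$ with $a,b\in A_c$ generate $D$ as a division ring.
\end{lemma}
\textbf{Proof.} Fix $0\neq x\in A_1$ and put $\theta(d)=xdx^{-1}$ and $V=A_1x^{-1}$. Let $D_n$ be the division ring generated by $A_nx^{-n}=V\theta(V)\cdots\theta^{n-1}(V)$. As $1\in V$, it is also generated by $V,\ldots,\theta^{n-1}(V)$. The $D_n$ have union $D$, so $\theta^{-1}(V)\subseteq D_c$ for some $c$. Then $\theta^{-1}(D_c)\subseteq D_c$, so $D_c$ contains $x^{-n}A_n=\theta^{-n}(V)\cdots\theta^{-1}(V)$ for all $n$. It therefore contains all left fractions, and $D_c=D$. \done

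\begin{prop} \label{pbell}
Let $F'\subseteq M_r(D)$ be a division subalgebra. Suppose that no non-zero $(F',D)$-sub-bimodule of the column space $D^r$ is finite dimensional over $F'$. Then $F'$ is a finitely generated field of transcendence degree $\leq1$.
\end{prop}
\textbf{Proof.} We let $F'$ act on the columns $Q^r$. Our first claim is that for homogeneous $0\neq v\in Q^r$,
\begin{equation} \label{elinear}
\dim_{F'}F'vA_m\geq m/c .
\end{equation}
It suffices to show that this dimension increases when $m$ is replaced by $m+c$. If it does not, then $V=F'vA_m$ satisfies $Va=Vb$ for all non-zero $a,b\in A_c$. The $d\in D$ with $Vd\subseteq V$ form a division ring, so $VD=V$ by lemma~\ref{lfg}. Moving $V$ to degree zero contradicts the hypothesis.

We may assume there is some $z\in F'-k$. Let $S\subset F'$ be a finite set containing $z$. Choose $0\neq a\in A_e$, $e>0$, with $Sa\subset M_r(A)$. Put
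$$a_n=\dim A_n,\qquad V_n=A_n^r,\qquad \partial_n=r(a_n-a_{n-e}).$$
Each $s\in S$ maps $aV_{n-e}$ into $V_n$. Hence for a word $g$ of length $\leq t$ in $S$, the space $\{v\in V_n\mid gv\in V_n\}$ has codimension $\leq t\partial_n$ in $V_n$. Likewise $\dim(V_n+zV_n+\cdots+z^jV_n)\leq\dim V_n+j\partial_n$ for all $j$, so
\begin{equation} \label{ebound}
\dim_{k(z)}k(z)V_n\leq\partial_n .
\end{equation}

We claim that the left $k(z)$-span $R$ of all words in $S$ is finite dimensional. Suppose not. The span of the words of length $\leq t$ then increases strictly with $t$. So for every $t$ there are words $g_1,\ldots,g_t$ of length $\leq t$ which are independent over $k(z)$.

The sequence $a_n$ is non-decreasing and $A$ has GK-dimension 3, so $a_n\leq n^{9/4}$ for $n\gg0$. There are arbitrarily large $n$ with $a_n-a_{n-e}\leq3ea_n/n$, as otherwise $a_n/n^3>a_{n-e}/(n-e)^3$ for all large $n$. Take such an $n$, and let $t$ be the largest integer with $3et^2<n$. Then $t^2\partial_n<\dim V_n$, so some non-zero $v\in V_n$ has $g_iv\in V_n$ for all $i\leq t$.

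By averaging, there is an $n'$ between $2n$ and $3n$ with $\partial_{n'}\leq rea_{3n}/n$. By (\ref{elinear}), there are at least $n/c$ elements $b_j\in A_{n'-n}$ such that the $vb_j$ are independent over $F'$. The elements $g_ivb_j\in V_{n'}$ are then independent over $k(z)$. So (\ref{ebound}) gives $tn/c\leq\partial_{n'}=O(n^{5/4})$. This is absurd as $t$ grows like $n^{1/2}$, and the claim follows.

The elements of $F'$ which preserve $R$ by right multiplication form a division ring, since $R$ is finite dimensional. So $R$ is the division algebra generated by $S$, and it is commutative by lemma~\ref{ltsen}. As $S$ was arbitrary, $F'$ is a field algebraic over $k(z)$.

Finally, $A$ is strongly noetherian, so $M_r(D)\otimes_kF'$ is noetherian. It is free over $F'\otimes_kF'$, which is therefore noetherian too. An infinite ascending chain of subfields $F_i\subset F'$ would give an infinite ascending chain of kernels of the maps $F'\otimes_kF'\lm F'\otimes_{F_i}F'$. Hence $F'$ is finitely generated. \done

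\part{Birational ruledness}

In this part, $M$ satisfies the hypotheses of theorem~\ref{tmain}. We construct $f$ in section~\ref{scontract} and study its generic fibre in sections~\ref{sgeneric} and~\ref{sperp}. The function field is computed in section~\ref{sfield}.

\section{Contracting $K$-negative rational curves} \label{scontract}

In this section $Y$ need only be proper. The induction on base points below is that of [CN, theorem~10.2]. We repeat it to show that $K$-negativity is enough.

\vspace{2mm}\noindent
\textbf{Proof of theorem~\ref{tmain}i).} By lemma~\ref{lcrit}, $\Ext^2(M,M)=\Hom(M,\tau M)^*=0$. So $\Ext^1(M,M)=k$. Let $G=\ker(\oy\lm M)$. Rationality gives $\Hom(G,M)\simeq\Ext^1(M,M)$ and $\Ext^1(G,M)=0$. By [CN, theorem~9.1], the Hilbert system is parametrised by an irreducible projective curve which is smooth at $M$. Let $X$ be its normalisation and $\calm$ the induced family, with fibres $M_x$. Let $x_0$ be the point corresponding to $M$.

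If $h^0(M_y)=1$, then a non-zero map $M_x\lm M_y$ commutes, up to a scalar, with the maps from $\oy$. It is thus surjective, and so an isomorphism as there are no shrunken flat deformations. Hence $\Hom(M_x,M)=0$ for all $x\neq x_0$, and $\Hom(M,M_x)=0$ for generic $x$. By semicontinuity [CN, proposition~5.2], both $\Ext^2$ groups vanish for generic $x$. As $M^2=0$, so do both $\Ext^1$ groups. Therefore
$$\Rhom(M_x,M)=0=\Rhom(M_x,\tau M)\quad\mbox{for generic }x.$$

Suppose there is a base point, that is, a simple module $P$ with $\Hom(M_x,P)\neq0$ for generic $x$. By semicontinuity it is a quotient of $M$. It is not $M$ itself, so it is a point on $M$. Choose it with $\chi(P)$ minimal. As $M.P\geq0$, we have $\Ext^1(M,P)\neq0$, so there is a non-split extension
$$0\lm\tau M\lm L\lm P\lm0 .$$
Here $L$ is 1-critical and $\Hom(M_x,L)\neq0$ for generic $x$. By semicontinuity $M$ embeds in $L$. The quotient $L/M$ has dimension $\leq0$ and receives non-zero maps from the generic $M_x$, so one of its composition factors is a base point. But $\chi(L/M)=\chi(P)+K_Y.M<\chi(P)$, a contradiction.

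So $\calm$ is base point free. By [CN, theorem~7.6], $f^*=\pi_*(\calm\otimes_X-)$ defines a flat morphism with $f^*\calo_x=M_x$. \done

The isomorphism $\Hom(G,M)\simeq\Ext^1(M,M)$ also shows that $f^*\calo_{2x_0}$ is a non-split extension of $M$ by $M$.

\section{The generic fibre} \label{sgeneric}

From now until section~\ref{scounter}, $Y$ is projective. We put
$$F=k(X),\quad \call=f^*\ox,\quad r=\rho(\call),\quad M_F=f^*F,\quad H^i_F(N)=R^if_*N\otimes_XF .$$
Thus $M_F$ is the union of the $f^*\ox(\Delta)$ over all divisors $\Delta$. It is a critical $F$-family with model $\calm$, and $\tau M_F$ is a critical $F$-family too. Also $H^i_F(N)=\varinjlim\Ext^i(f^*\ox(-\Delta),N)$. Taking direct limits in (\ref{edual}) gives $F$-linear isomorphisms
\begin{equation} \label{egendual}
\Ext^i(N,\tau M_F)\simeq H^{1-i}_F(N)^\vee,\qquad \Ext^i(N,M_F)\simeq H^{1-i}_F(\tau N)^\vee,
\end{equation}
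natural in $N\in\mo Y$. Here $(-)^\vee$ is the $F$-dual.

\begin{prop} \label{pprime}
The module $M_F$ is torsion-free of rank $r>0$. Every non-zero $F$-stable submodule of $M_F$ has rank $r$. The same holds for $\tau M_F$.
\end{prop}
\textbf{Proof.} Let $U\neq0$ be an $F$-stable submodule. We show that $M_F/U$ is torsion. After enlarging $U$ we may assume that $M_F/U$ is torsion-free, and must show it is zero.

Take a non-zero noetherian $T\subseteq U$. By (\ref{edual}), the inclusion $T\lm M_F$ corresponds to a non-zero map from a coherent sheaf to $F$. So there is a smallest divisor $\Delta$ with $T\subseteq f^*\ox(\Delta)$. For $m\gg0$, Riemann-Roch gives $z\in F$ such that $z\ox(\Delta)\subseteq\ox(mx_0)$, with equality at $x_0$. Then $zT\subseteq U$ lies in $f^*\ox(mx_0)$ but not in $f^*\ox((m-1)x_0)$.

Let $N_m$ be the image of $f^*\ox(mx_0)$ in $M_F/U$. We have shown that $N_m/N_{m-1}$ is a proper quotient of $M$ for $m\gg0$. By lemma~\ref{lchain}, the union $N_\infty$ of the $N_m$ is noetherian. The ring $\calo(X-x_0)$ acts on $N_\infty$, and its non-zero elements act injectively. As $\End N_\infty$ is finite dimensional, $N_\infty=0$. So $U\supseteq F\call=M_F$.

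Now $\call$ has an infinite descending chain with factors $M$, so it is not torsion. The torsion submodule of $M_F$ is $F$-stable, so it must be zero. Finally $M_F/\call$ is torsion, as all $M_x$ have dimension one. \done

By (\ref{egendual}) and (\ref{erank}), a torsion module $N\in\mo Y$ therefore has $H^1_F(N)=0$ and $M.N=\dim_FH^0_F(N)\geq0$.

\begin{defn}
A module $V\in\mo Y$ is {\em vertical} if it is torsion and $M.V=0$.
\end{defn}

The vertical modules form a Serre subcategory on which both $H^i_F$ vanish. It contains every $M_x$ and every $\tau M_x$, since $M.\tau M=M.M=0$.

\begin{prop} \label{pcohL}
We have $H^0_F(\call)=F$, $H^1_F(\call)=0$, $H^0_F(\tau\call)=0$ and $H^1_F(\tau\call)\simeq F$.
\end{prop}
\textbf{Proof.} Let $j$ be 0 or 1. The quotient $\tau^jM_F/\tau^j\call$ is a union of vertical modules, and $\Ext^*(M_x,\tau^jM_F)=0$ by (\ref{egendual}). Hence
$$H^0_F(\tau^j\call)=\varinjlim\Hom(f^*\ox(-\Delta),\tau^jM_F)=\Hom(\call,\tau^jM_F)=\Hom(M_F,\tau^jM_F).$$
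Call this $(F,F)$-bimodule $B_j$. Its right dimension is that of $H^0_F(\tau^j\call)$. By (\ref{egendual}), its left dimension is that of $H^1_F(\tau^{1-j}\call)$. So we must show that $B_0=F$ and $B_1=0$.

The sheaf $f_*M$ is torsion. It is supported at $x_0$, as $\Hom(M_x,M)=0$ for $x\neq x_0$. Since $f^*\calo_{2x_0}$ is non-split, $\Hom_X(\calo_{2x_0},f_*M)=k$. Thus $f_*M=\calo_{x_0}$ and $\Hom(\call,M)=k$. Now (\ref{esemi}) gives $B_0=F$.

Suppose $B_1\neq0$. A simple sub-bimodule is a field $F''$ with two finite embeddings $\alpha,\beta:F\lm F''$, giving the left and right actions. Evaluation is a non-zero map $F''\otimes_\beta M_F\lm\tau M_F$. By adjunction, it yields a non-zero map of $F''$-families
$$F''\otimes_\beta M_F\lm\Hom_\alpha(F'',\tau M_F)\simeq F''\otimes_\alpha\tau M_F .$$
Both families are critical, so the map is injective with cokernel of fibre dimension $\leq0$. Taking fibres gives $\chi(M)\leq\chi(\tau M)$, contrary to $K_Y.M<0$. \done

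The {\em generic fibre} of $f$ is the quotient $\calh$ of $\mo Y$ by the vertical modules. We use the same letter for a module and its image in $\calh$. The functors $(-)_\eta$ and $H^i_F$ descend to $\calh$. If $\calf\in\mo X$ has rank $b$, then $f^*\calf\simeq\call^b$ and $\tau f^*\calf\simeq(\tau\call)^b$ in $\calh$.

Let $\sigma:\calh\lm\Mod Y$ be the section functor [Gab]. It is left exact and satisfies $\Hom_\calh(Z,N)=\Hom(Z,\sigma N)$. The module $\sigma N$ is characterised by two properties: it agrees with $N$ modulo unions of vertical modules, and $\Hom(V,\sigma N)=\Ext^1(V,\sigma N)=0$ for all vertical $V$. By (\ref{egendual}) and proposition~\ref{pprime},
$$\sigma(\tau\call)=\tau M_F,\qquad M_F\subseteq\sigma\call .$$
We do not claim equality on the right, since we have not shown that $\tau$ preserves vertical modules.

\begin{lemma} \label{lrep}
For $N\in\calh$ there are natural isomorphisms $\Hom_\calh(\call,N)\simeq H^0_F(N)$ and $\Hom_\calh(N,\tau\call)\simeq H^1_F(N)^\vee$.
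\end{lemma}
\textbf{Proof.} The second is (\ref{egendual}). The first sends $\phi$ to $H^0_F(\phi)(1)$. It is surjective since $f^*\ox(-\Delta)=\call$ in $\calh$. If $\phi$ is sent to zero, then $1\in H^0_F(\ker\phi)$. So $\ker\phi$ contains some $f^*\ox(-\Delta)$, and $\phi=0$. \done

The next result contains theorem~\ref{tmain}ii).

\begin{cor} \label{cdich}
The map $\nu:\oy\lm\call$ is injective, and one of the following holds.
\begin{enumerate}
\item $K_Y.M=-2$ and $\nu$ is an isomorphism in $\calh$. In particular $r=1$.
\item $K_Y.M=-1$ and $H^0_F(\oy)=H^1_F(\oy)=0$.
\end{enumerate}
\end{cor}
\textbf{Proof.} The non-zero map $\nu$ is injective since $\oy$ is 2-critical and $\call$ is torsion-free. So $H^0_F(\oy)\subseteq F$. Also
$$\dim H^0_F(\oy)-\dim H^1_F(\oy)=M.\oy=-\chi(\tau M)=-1-K_Y.M\geq0 .$$
If $H^0_F(\oy)=0$ we get ii). Otherwise $\oy$ contains some $f^*\ox(-\Delta)$ and we get i). \done

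\section{The perpendicular category} \label{sperp}

In this section we find the analogue of $\calo(-1)$ on the generic fibre. Let $\calb\subset\calh$ be the full subcategory on which $H^0_F$ and $H^1_F$ vanish. As $H^0_F$ is left exact and $H^1_F$ is right exact, $\calb$ is closed under images, and hence under kernels and cokernels. A non-zero torsion object of $\calh$ has $H^0_F\neq0$, so the objects of $\calb$ are torsion-free. Thus $\calb$ is an abelian category in which length is bounded by rank.

A generator of $H^1_F(\tau\call)$ gives an extension
\begin{equation} \label{eE}
0\lm\tau\call\lm E\lm\call\lm0
\end{equation}
in $\calh$ whose connecting map $H^0_F(\call)\lm H^1_F(\tau\call)$ is bijective. So $E\in\calb$. On a commutative ruled surface this is the Euler sequence.

\begin{lemma} \label{lE}
\begin{enumerate}
\item For $Z\in\calb$ we have $\Hom_\calh(Z,E)=\Hom_\calh(Z,\call)$.
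\item The field $F$ acts on $E$. If $E_F\subseteq\sigma E$ is the preimage of $M_F\subseteq\sigma\call$, then there is an exact sequence of $F$-families
$$0\lm\tau M_F\lm E_F\lm M_F\lm0 .$$
In particular $\Ext^2(T,E_F)=0$ for all $T\in\mo Y$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} By lemma~\ref{lrep}, $\Hom_\calh(Z,\tau\call)=0$. If $Z'$ is an extension of $Z$ by $\tau\call$, then $H^1_F(\tau\call)=H^1_F(Z')$. By the same lemma the identity of $\tau\call$ extends to $Z'$, so the extension splits. This gives i).

By i), each $z\in F=\End_\calh\call$ lifts uniquely to $E$. The induced endomorphism of $\tau\call$ acts as $z$ on $H^1_F(\tau\call)$. Since (\ref{egendual}) is natural and $F$-linear, it is the usual action of $z$. For vertical $V$ we have $\Ext^2(V,\tau M_F)=0$ by (\ref{egendual}), so $\Ext^1(V,-)$ vanishes on the image of $\sigma E\lm\sigma\call$. This map is therefore surjective, which gives the exact sequence. The last claim follows from (\ref{egendual}). \done

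\begin{prop} \label{psimple}
Let $N$ be a simple object of $\calb$ with $W=\Hom_\calh(N,\call)\neq0$. Put $F'=\End_\calh N$ and $h=\dim_FW$.
\begin{enumerate}
\item $F'$ is the function field of a curve, and $N_\eta$ is infinite dimensional over $F'$.
\item We have $h\leq2$. If $h=2$ then $E=W\otimes_{F'}N$.
\end{enumerate}
\end{prop}
\textbf{Proof.} The division algebra $F'$ embeds in $\End_DN_\eta$. Suppose that $V\subseteq N_\eta$ is a non-zero $(F',D)$-sub-bimodule of finite dimension over $F'$. Clear denominators in an $F'$-basis of $V$. We find that for $j\gg0$, every $D$-linear map $\oy(-j)_\eta\lm V$ comes from a morphism $\oy(-j)\lm N$ in $\calh$. For $j\gg0$, the module $\call$ is a quotient of a sum of copies of $\oy(-j)$. As $N$ is torsion-free, every $D$-linear map $\call_\eta\lm V$ thus comes from $\Hom_\calh(\call,N)$. But this group is zero, a contradiction.

So proposition~\ref{pbell} applies to $F'$. By lemma~\ref{lE}, $W=\Hom_\calh(N,E)$. As $N$ is simple, $W\otimes_{F'}N\lm E$ is injective and $W$ is finite dimensional over $F'$. Since $F$ acts on $W$, we cannot have $F'=k$. This proves i), and $h$ is finite by lemma~\ref{lbimod}.

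Let $U_0\subseteq\sigma N$ be the intersection of the $w^{-1}(M_F)$ over all $w\in W$. It is $F'$-stable. An $F$-basis of $W$ gives the same intersection, so $U_0$ has the same rank as $N$. Now $W\otimes U_0$ is a non-zero subfamily of $E_F$. It has fibre dimension 1, as $E_F$ is an extension of critical families. So $U_0$ is an $F'$-family of fibre dimension 1, and lemma~\ref{lbimod} gives
$$h\leq\ell_{x_0}(W\otimes U_0)\leq\ell_{x_0}(E_F)=2 .$$
If $h=2$, then $W\otimes U_0$ meets $\tau M_F$ and has non-zero image in $M_F$. By proposition~\ref{pprime} it has rank $2r$. So $E/(W\otimes N)$ is an object of $\calb$ of rank zero, and must vanish. \done

We get further objects of $\calb$ as follows. Let $S$ be a quotient of $\call$ in $\mo Y$ and put $b=\dim H^0_F(S)$. The counit gives an exact sequence
\begin{equation} \label{eZ}
0\lm Z_S\lm f^*f_*S\lm S\lm0 .
\end{equation}
The middle term is $\call^b$ in $\calh$, and the counit is bijective on $H^0_F$. So $Z_S\in\calb$ and $\rho(Z_S)=br-\rho(S)$. Suppose $S$ is torsion and apply $\Hom(-,M_F)$. By (\ref{egendual}) and proposition~\ref{pcohL}, we obtain
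\begin{equation} \label{ecount}
b=M.S,\qquad \dim_F\Hom(Z_S,M_F)=M.S+S.M .
\end{equation}

\begin{prop} \label{piso}
There is a simple object $N\in\calb$ of rank one such that, in the above notation, $E=W\otimes_{F'}N$ and $hr\geq2$.
\end{prop}
\textbf{Proof.} Take $S=\call/\oy(-n)^r$ with $n\gg0$. Then $S.M=r\chi(M(n))-1>0$. By (\ref{ecount}),
$$\dim_F\Hom_\calh(Z_S,\call)>b=\rho(Z_S)/r .$$
As $\Hom_\calh(-,\call)$ is left exact, some composition factor $N$ of $Z_S$ in $\calb$ has $hr>\rho(N)$. If $K_Y.M=-2$ then $r=1$. Proposition~\ref{psimple} then forces $h=2$ and $\rho(N)=1$, and we are done.

Suppose $K_Y.M=-1$. Then $\oy$ lies in $\calb$, and it is simple as it has rank one. Let $E'\subseteq E$ be the sum of the images of all maps $\oy\lm E$. Since $\oy\otimes_kF\lm M_F$ is surjective, lemma~\ref{lE}i) shows that $E'$ maps onto $\call$. The sequence (\ref{eE}) is non-split, so $E'\cap\tau\call\neq0$. This intersection is $F$-stable, so it has rank $r$ by proposition~\ref{pprime}. Hence $E'$ has rank $2r$ and $E'=E$. Thus $E$ is a sum of copies of $\oy$. Our simple object $N$ embeds in $E$, so $N\simeq\oy$. \done

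We fix $N,W,F',h$ as in the proposition. The ring $\Gamma=\End_\calh E=\End_{F'}W$ acts on $\sigma E=W\otimes\sigma N$. The submodule $\Gamma E_F$ is $\Gamma$-stable, so
$$\Gamma E_F=W\otimes_{F'}U$$
for some $F'$-stable $U\subseteq\sigma N$. It is a quotient of $\Gamma\otimes_FE_F$, so $U$ is an $F'$-family of rank one. Put
$$M^+=\Gamma E_F/\tau M_F\subseteq\sigma\call,\qquad P=M^+/M_F=\Gamma E_F/E_F .$$

\begin{lemma} \label{lplus}
\begin{enumerate}
\item The family $P$ has fibre dimension $\leq0$.
\item If $I\in\mo Y$ is torsion-free then $\Ext^1(I,P)=0$.
\item For every quotient $S$ of $\call$ we have $\dim_F\Hom(Z_S,M^+)=h\rho(Z_S)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Let $U_0$ be as in the proof of proposition~\ref{psimple}. The $\Gamma$-stable family $W\otimes U_0\subseteq E_F$ has rank $2r$, so it meets $\tau M_F$ and has non-zero image in $M_F$. Hence $E_F/(W\otimes U_0)$ has fibre dimension $\leq0$. Since $P$ is a quotient of $\Gamma\otimes_F(E_F/(W\otimes U_0))$, lemma~\ref{lbimod} gives i).

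For ii), embed $I$ in $\oy(n)^s$ with cokernel $T$. By i) and (\ref{esemi}), $\Ext^1(\oy(n),P)=0$. So $\Ext^1(I,P)$ embeds in $\Ext^2(T,P)$. This vanishes by lemma~\ref{lE}ii), because $\Ext^2(T,-)$ is right exact and $P$ is a quotient of a finite sum of copies of $E_F$.

For iii), write $Z=Z_S$. By (\ref{egendual}), $\Ext^*(Z,\tau M_F)=0$. Thus $\Hom(Z,M^+)=W\otimes\Hom(Z,U)$, and we must show that $s=\dim_{F'}\Hom(Z,U)$ equals $\rho(Z)$. We have $s\leq\dim_{F'}\Hom_\calh(Z,N)\leq\rho(Z)$, since $N$ is simple. On the other hand, the natural map $Z\lm f^*(f_*S\otimes_XF)=M_F^b$ has torsion kernel. It lifts to $E_F^b$, which lies in a sum of copies of $U$. So the map $Z\lm U^s$ given by a basis of $\Hom(Z,U)$ has torsion kernel, and $s\geq\rho(Z)$. \done

\begin{thm} \label{ttame}
The triple $(r,\dim_FW,\dim_{F'}W)$ is $(1,2,2)$ or $(2,1,4)$. If $K_Y.M=-2$ it is $(1,2,2)$.
\end{thm}
\textbf{Proof.} Comparing ranks in $E=W\otimes N$ gives $\dim_{F'}W=2r$. We know that $h\leq2$ and $hr\geq2$, so it suffices to prove $hr\leq h+1$.

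As $\tau\call\subseteq E$, there is a non-zero map $\tau\call\lm\sigma N$. Write its image as $\tau I$. Then $I$ is a torsion-free quotient of $\call$ of rank one, and $b=\dim H^0_F(I)\geq1$. Also $H^0_F(\tau I)\subseteq H^0_F(N)=0$, so $\Ext^1(I,M_F)=0$ by (\ref{egendual}). By lemma~\ref{lplus}ii), $\Ext^1(I,M^+)=0$. Hence $\Hom(f^*f_*I,M^+)\lm\Hom(Z_I,M^+)$ is surjective. The source has dimension $\leq b$, since $M^+\subseteq\sigma\call$. Lemma~\ref{lplus}iii) now gives $h(br-1)\leq b$. So $hr\leq1+h/b\leq h+1$. \done

The following will be needed in part~III.

\begin{prop} \label{psym}
Suppose $K_Y.M=-2$. Then $E_F=W\otimes_{F'}U$, and for all $G\in\mo Y$ we have
$$G.M=M.G-2\rho(G).$$
\end{prop}
\textbf{Proof.} By corollary~\ref{cdich}, $H^0(\sigma\call)=\Hom_\calh(\oy,\call)=F$. Since $M$ is rational, $H^0(M_F)=F$ and $H^1(M_F)=0$. Hence $H^0(P)=0$. As $P$ has fibre dimension $\leq0$, it is zero. This is the first claim.

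Now $M^+=M_F$, $h=2$ and $r=1$. Comparing (\ref{ecount}) with lemma~\ref{lplus}iii) gives $S.M=M.S$ for every torsion quotient $S$ of $\call$. By additivity the same holds for torsion subquotients of $\call$. Every noetherian torsion module is filtered by quotients of the modules $\oy(-n)\subseteq\call$, so the formula holds for torsion $G$. It also holds for $\oy$, so it holds in general by additivity. \done

\section{The function field} \label{sfield}

In this section we recover $D$ from the bimodule $W$.

\begin{lemma} \label{lpres}
Let $u\in\End_D\call_\eta$. There is an exact sequence $0\lm N^a\lm\call^b\lm I\lm0$ in $\calh$, and maps $\alpha,\beta:\call\lm I$ which lift to $\call^b$, such that $\alpha_\eta$ is invertible and $u=\alpha_\eta^{-1}\beta_\eta$.
\end{lemma}
\textbf{Proof.} Embed $\call$ in $Q^r$ and let $I=\call+u\call$, with the obvious maps $\alpha,\beta$. The evaluation map $H^0_F(I)\otimes_F\call\lm I$ is surjective, and $\alpha,\beta$ lift through it. Its kernel lies in $\calb$. By lemma~\ref{lE}i) the kernel embeds in a sum of copies of $E$, so it is a sum of copies of $N$. \done

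Theorem~\ref{tmain}iii) follows from theorem~\ref{ttame} and the next two results.

\begin{prop}
If $W$ has dimensions $(2,2)$ then $Y$ is birationally ruled.
\end{prop}
\textbf{Proof.} Here $r=1$. Identify $N_\eta$ and $\call_\eta$ with $D$ so that some element of $W$ becomes 1. Then $F,F',W\subset D$. Let $D'$ be the division ring generated by $W$, which contains $F$ and $F'$. In lemma~\ref{lpres}, the map $\call^b_\eta\lm I_\eta$ is a row vector spanning the left kernel of a matrix with entries in $W$. Up to a scalar, it therefore has entries in $D'$. Since $\alpha$ and $\beta$ are $F$-linear combinations of these entries, $u\in D'$. So $D'=D$.

Let $W_i=W^{*i}$, an $(F_i,F_{i+1})$-bimodule where the $F_i$ are alternately $F$ and $F'$. For $i\geq0$ we construct embeddings $\iota_i:F_i\lm D$ and compatible bimodule embeddings $\phi_i:W_i\lm D$. They will satisfy the relations of $\Sym(W)$, and the ratios $\phi_i(w)\phi_i(w')^{-1}$ will generate $D$. The left ratios generate a conjugate division subring, so either kind of ratio may be used. We already have $\iota_0,\iota_1$ and $\phi_0$.

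Given $\phi_i$, let $w_1,w_2$ be a right basis of $W_i$. The kernel of the multiplication map $W_i\otimes_{F_{i+1}}D\lm D$ is spanned over $D$ by one element $y=w_1\otimes y_1+w_2\otimes y_2$. It is stable under $F_i=F_{i+2}$, so the rule $zy=y\iota_{i+2}(z)$ defines an embedding $\iota_{i+2}$. For $\lambda\in W_{i+1}=\Hom_{F_{i+1}}(W_i,F_{i+1})$ put
$$\phi_{i+1}(\lambda)=\iota_{i+1}(\lambda(w_1))y_1+\iota_{i+1}(\lambda(w_2))y_2 .$$
This is a bimodule map, and the relation $\sum_j\phi_i(w_j)\phi_{i+1}(w_j^*)=0$ holds. The element $t=\phi_i(w_1)^{-1}\phi_i(w_2)=-y_1y_2^{-1}$ is not in $\iota_{i+1}(F_{i+1})$, so $\phi_{i+1}$ is injective. The left ratios of $\phi_i$ and the right ratios of $\phi_{i+1}$ both generate the division ring generated by $t$ and $\iota_{i+1}(F_{i+1})$. This completes the induction.

The image of $\Sym(W)_{ij}$ in $D$ is $B_{ij}=\phi_i(W_i)\cdots\phi_{j-1}(W_{j-1})$. Suppose that $B_{i,j+1}$ and $B_{ij}$ have the same left dimension over $F_i$. Then $B_{ij}$ is stable under right multiplication by the ratios of $\phi_j$, so $B_{ij}=D$. By lemma~\ref{ltsen}, $D$ is then the function field of a curve. It is thus finite over $F'$, contrary to proposition~\ref{psimple}i).

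Hence $\dim B_{ij}\geq j-i+1$ and $\Sym(W)_{ij}$ embeds in $D$. The function field of $\Sym(W)$ therefore embeds in $D$. Its image contains $W$, so it is all of $D$. \done

\begin{prop}
If $W$ has dimensions $(1,4)$ then $D$ is finite over its centre.
\end{prop}
\textbf{Proof.} A generator of $W$ identifies $F'$ with a subfield of index 4 in $F$. So
$$\Lambda=\begin{pmatrix}F&W\\0&F'\end{pmatrix}$$
is a finite dimensional tame hereditary $F'$-algebra. Put $G_0=\Hom_D(\call_\eta,D)$ and $G_1=\Hom_D(N_\eta,D)$. Then $G=G_0\oplus G_1$ is a $(D,\Lambda)$-bimodule of dimension 3 over $D$.

We claim that $\End_\Lambda G=D$. Let $\theta\in\End_\Lambda G$ and use the notation of lemma~\ref{lpres}. The space $\Hom_D(I_\eta,D)=\ker(G_0^b\lm G_1^a)$ is stable under $\theta$. The maps from it to $G_0$ induced by $\alpha,\beta$ are given by matrices over $F$, so they commute with $\theta$. Thus $\theta$ commutes on $G_0$ with every $u\in\End_D\call_\eta$, and so acts there as an element of $D$. Since $G_1=G_0W$, the claim follows.

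So $G$ is indecomposable and has finite length over its endomorphism ring. If it is finite dimensional over $F'$, so is $D$. Otherwise $G$ is by definition a generic module. A connected tame hereditary algebra has a unique generic module [Ri, section~6], and its endomorphism ring satisfies a polynomial identity [BGL, corollary~6.12]. Kaplansky's theorem finishes the proof. \done

\part{Extremal contractions}

In sections~\ref{ssecond}--\ref{sruled} we assume that $K_Y.M=-2$ and that every $M_x$ is 1-critical. We spread the family $U$ out to a second contraction. Twisting the two contractions by $\w_Y$ then gives a relative version of the sequences used in [Ny] and [VdB]. The last section contains the counterexample.

\section{The second contraction} \label{ssecond}

Let $X'$ be the smooth projective curve with function field $F'$.

\begin{prop} \label{pg}
There is a flat morphism $g:Y\lm X'$ with $g^*F'=U$ whose fibres $J_y=g^*\calo_y$ are all 1-critical and vertical. For $G\in\mo Y$ we have $\xi(G,J_y)=\rho(G)-M.G$. The module $g^*\calo_{X'}$ is torsion-free of rank one, and $M.g^*\calo_{X'}=0$.
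\end{prop}
\textbf{Proof.} By proposition~\ref{psym}, $U$ is a direct summand of the $Y$-module $E_F$. So $U$ is torsion-free and $\Ext^2(-,U)=0$ on $\mo Y$. Let $\calu$ be a model of $U$ and $S$ a simple module. By (\ref{esemi}), $\Hom(\calu_y,S)=\Ext^2(\tau^{-1}S,\calu_y)^*=0$ for generic $y$. Thus every model is base point free. By [CN, corollary~7.4, theorem~7.6], it has $R^1\pi_*\calu=0$ and defines a flat morphism.

We improve the model by Langton's method [La]. Suppose a fibre $\calu_y\simeq\calu(y)/\calu$ has a zero-dimensional submodule $T$. Its preimage $\calu'\subseteq\calu(y)$ is another model, and there is an exact sequence
$$0\lm\pi_*\calu\lm\pi_*\calu'\lm T\lm0 .$$
The first two terms are noetherian submodules of $U$. By lemma~\ref{lchain} the process stops, at a model whose fibres are all 1-pure. Let $g$ be the corresponding morphism.

As all $M_x$ are critical, $\ell_x(E_F)=2$ for all $x$. Lemma~\ref{lbimod}ii) then gives $\ell_y(U)=1$ for all $y$, so each $J_y$ is 1-critical. By lemma~\ref{lbimod}i) and proposition~\ref{psym},
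$$2\xi(G,J_y)=\xi(G,M)+\xi(G,\tau M)=-G.M-M.G=2\rho(G)-2M.G .$$
Taking $G=M$ shows that $J_y$ is vertical. So $g^*\calo_{X'}$ agrees with $U$, and hence with $N$, modulo vertical modules. The last claim follows. \done

Let $X_n$ be $X$ for even $n$ and $X'$ for odd $n$. Define flat morphisms $f_n:Y\lm X_n$ for $n\in\Z$ by
$$f_0=f,\qquad f_1=g,\qquad f_{n+2}^*\calf=\tau f_n^*(\calf\otimes\w_{X_n}^{-1}).$$
Then (\ref{edual}) becomes
\begin{equation} \label{edualn}
\Ext^i(G,f_{n+2}^*\calf)\simeq\Hom_{D(X_n)}(Rf_{n*}G,\calf[i-1]).
\end{equation}
Proposition~\ref{psym} says that $M.\tau G=M.G-2\rho(G)$. So the fibres $M^n_x=f_n^*\calo_x$ are 1-critical and vertical, $f_n^*\calo$ has rank one, $M.f_n^*\calo=1-n$, and
\begin{equation} \label{enum}
\xi(G,M^n_x)=(2-n)\rho(G)-M.G,\qquad M^n_x.G=n\rho(G)+M.G .
\end{equation}
In particular,
\begin{equation} \label{echi}
\chi(M^m_x)=1-m,\qquad \chi(X_n,Rf_{n*}M^m_x)=\xi(f_n^*\calo,M^m_x)=n-m+1 .
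\end{equation}
If $V$ is vertical, then both $R^if_{n*}V$ are torsion sheaves. For $i=1$ this follows from (\ref{edualn}), as $f_{n+2}^*$ takes line bundles to torsion-free modules. For $i=0$ it then follows from (\ref{erank}) and (\ref{enum}).

\begin{lemma} \label{lcoh}
\begin{enumerate}
\item $f_{n*}f_m^*=0$ for $n<m$, and $R^1f_{n*}f_m^*=0$ for $n\geq m-1$.
\item For $n\geq m-1$, the sheaf $f_{n*}M^m_x$ has length $n-m+1$.
\item The unit $\calf\lm Rf_{m*}f_m^*\calf$ is an isomorphism.
\end{enumerate}
\end{lemma}
\textbf{Proof.} We use the following observation. A functor from line bundles on $X_m$ to $\mo X_n$ which inverts all non-zero maps is zero. Indeed, $k(X_m)$ acts on its values, and these have finite dimensional endomorphism rings.

Let $n<m$. By lemma~\ref{lcrit} and (\ref{echi}), $\Hom(M^n_y,M^m_x)=0$ for all $x,y$. So $f_{n*}f_m^*$ kills torsion sheaves. It then kills line bundles by the observation, and hence all coherent sheaves. For $n\geq m-1$ we deduce $\Hom(f_m^*\calf,M^{n+2}_y)=\Hom(\calf,f_{m*}M^{n+2}_y)=0$. So $R^1f_{n*}f_m^*\calf=0$ by (\ref{edualn}). This proves i), and ii) follows from (\ref{echi}).

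The functor $f_{m*}f_m^*$ is now exact. By ii) the unit is an isomorphism on torsion sheaves. The observation applies to its kernel and cokernel, and iii) follows. \done

\section{Euler sequences and ampleness} \label{seuler}

In this section we show that the $f_n^*\calf$ behave as on a ruled surface. Put $T_m=f_{m+1*}f_m^*$, an exact functor $\mo X_m\lm\mo X_{m+1}$.

\begin{prop} \label{peuler}
\begin{enumerate}
\item If $Z\in D^b(\mo Y)$ satisfies $Rf_{m*}Z=Rf_{m+1*}Z=0$ for some $m$, then $Z=0$.
\item For $\calf\in\mo X_m$, the counit fits into a functorial exact sequence
$$0\lm f_{m+2}^*\calf\lm f_{m+1}^*T_m\calf\lm f_m^*\calf\lm0 .$$
\end{enumerate}
\end{prop}
\textbf{Proof.} By (\ref{edualn}) and lemma~\ref{lcoh}iii), $\Ext^i(f_m^*\calg,f_{m+2}^*\calf)\simeq\Ext^{i-1}_{X_m}(\calg,\calf)$. So the identity of $\calf$ gives an extension
$$0\lm f_{m+2}^*\calf\lm\Psi\calf\lm f_m^*\calf\lm0$$
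with $Rf_{m*}\Psi\calf=0$. It is functorial, because $\Hom(f_m^*\calg,f_{m+2}^*\calf)=0$. By lemma~\ref{lcoh}, $Rf_{m+1*}\Psi\calf=T_m\calf$. For ii), we must show that the counit $\epsilon:f_{m+1}^*T_m\calf\lm\Psi\calf$ is an isomorphism.

We first do this for $\calf=\calo_x$. The source of $\epsilon$ is then an extension of two fibres of $f_{m+1}$, and the target is 1-pure. Let $I$ be the image, so $f_{m+1*}I=T_m\calo_x$ has length two. Suppose $\epsilon$ is not injective. Then $\ell(I)=1$, so $I$ is 1-critical. It contains some $M^{m+1}_y$, and does so properly since $f_{m+1*}M^{m+1}_y$ has length one. Thus $\chi(I)\geq1-m$. Now $I$ embeds in $M^{m+2}_x$ or maps injectively to $M^m_x$. By lemma~\ref{lcrit} and (\ref{echi}), it must map isomorphically to $M^m_x$. This splits the extension, a contradiction. So $\epsilon$ is injective. Its cokernel has $\ell=0$ and $\chi=0$, so it vanishes.

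We now prove i). The sequences for $\calf=\calo_x$ show that $\Rhom(M^n_x,Z)=0$ for all $n$ and $x$. So $Rf_{n*}Z=0$ for all $n$, and by Serre duality $\Rhom(Z,f_n^*\calf)=0$ too. Let $\calt$ be the triangulated subcategory generated by the images of $f_m^*$ and $f_{m+1}^*$. By lemma~\ref{lcoh}, these functors are fully faithful on derived categories and their images are semi-orthogonal. They have right adjoints, so $\calt$ is right admissible. We have just seen that $\calt^\perp$ is also left orthogonal to $\calt$. So every object is the direct sum of an object of $\calt$ and one of $\calt^\perp$. Each $\oy(j)$ is indecomposable, and is not in $\calt^\perp$ by (\ref{enum}). Hence all $\oy(j)$ lie in $\calt$, and $\calt^\perp=0$.

For general $\calf$, the cone of $\epsilon$ is killed by $Rf_{m*}$ and $Rf_{m+1*}$. So ii) follows from i). \done

\begin{prop} \label{pample}
Let $G\in\mo Y$. For $n\gg0$, the counit $f_n^*f_{n*}G\lm G$ is surjective and $R^1f_{n*}G=0$.
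\end{prop}
\textbf{Proof.} By proposition~\ref{peuler}ii), the images of the counits increase with $n$. They stabilise at some $G'\subseteq G$. For $n\gg0$ we have $f_{n*}G'=f_{n*}G$, and $R^1f_{n*}G'=0$ by lemma~\ref{lcoh}i). So $V=G/G'$ has $f_{n*}V=0$ for $n\gg0$. It suffices to show that $V=0$.

By (\ref{erank}) and (\ref{enum}), $n\rho(V)+M.V\leq0$ for $n\gg0$, so $V$ is torsion. If $V\neq0$, proposition~\ref{peuler}i) gives $R^1f_{n*}V\neq0$ for arbitrarily large $n$. For such $n$, the module $V$ has a non-zero quotient $I\subseteq M^{n+2}_x$, and $\chi(I)\leq-1-n$. But $H^2$ vanishes on torsion modules, so $\chi(I)\geq-h^1(I)\geq-h^1(V)$. This is a contradiction for large $n$. \done

\section{The ruled surface} \label{sruled}

We now prove theorem~\ref{tmain}iv). By [CS, proposition~5.1], an exact functor $\mo X\lm\mo X'$ has the form $-\otimes\cale$, for a coherent sheaf $\cale$ on $X\times X'$ which is flat over $X$ and has support finite over $X'$. Apply this to $T_0$. By lemma~\ref{lcoh}ii) the fibres of $\cale$ over $X$ have length two. So $\cale$ is a bimodule which is locally free of rank two on the left. It is then locally free on the right [VdB, proposition~3.1.6], of rank $M^1_y.\call=2$.

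\begin{thm}
Let $\cala=\Sym(\cale)$. The functor $\Gamma_*=\bigoplus_nf_{n*}$ induces an equivalence $\Mod Y\simeq\proj\cala$ under which $f$ is the ruling.
\end{thm}
\textbf{Proof.} Apply $\Hom(-,f_{m+1}^*\calg)$ to the sequence in proposition~\ref{peuler}ii). As $Rf_{m*}f_{m+1}^*=0$, we get
$$\Hom_{X_{m+1}}(T_m\calf,\calg)\simeq\Hom(f_{m+2}^*\calf,f_{m+1}^*\calg)\simeq\Hom_{X_m}(\calf,T_{m+1}\calg).$$
So $T_{m+1}$ is right adjoint to $T_m$, and $T_m=-\otimes\cale^{*m}$ for all $m$. The unit corresponds to the first map of that sequence.

For $G\in\mo Y$, the counits give maps $T_nf_{n*}G\lm f_{n+1*}G$. They satisfy the relations of $\cala$ because the sequence is a complex. So $\Gamma_*G$ is an $\cala$-module. We claim that the natural map
\begin{equation} \label{einduced}
\calf\otimes e_m\cala\lm\Gamma_*f_m^*\calf
\end{equation}
is an isomorphism. In degrees $n\leq m+1$ this follows from lemma~\ref{lcoh}. For $n\geq m+2$, the definition of $\cala$ gives an exact sequence
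$$\calf\otimes\cala_{m+2,n}\lm T_m\calf\otimes\cala_{m+1,n}\lm\calf\otimes\cala_{mn}\lm0 .$$
It maps to the exact sequence obtained by applying $f_{n*}$ to proposition~\ref{peuler}ii). The claim follows by induction on $n-m$.

The rest is the argument of Artin and Zhang [AZ94]. By proposition~\ref{pample} and (\ref{einduced}), $\Gamma_*$ induces an exact functor from $\mo Y$ to the noetherian objects of $\proj\cala$. It kills no non-zero module, so it is faithful.

To see that it is full, represent a morphism by $\phi:\Gamma_{\geq m}G\lm\Gamma_{\geq m}G'$. Choose $m$ so large that the counit $\epsilon:f_m^*f_{m*}G\lm G$ is surjective. The component $\phi_m$ is adjoint to a map $\psi:f_m^*f_{m*}G\lm G'$. By (\ref{einduced}) we have $\Gamma_*\psi=\phi\circ\Gamma_*\epsilon$, since both sides agree in degree $m$. By faithfulness $\psi$ kills $\ker\epsilon$, and the induced map $G\lm G'$ gives $\phi$.

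Every noetherian $\cala$-module is the cokernel of a map between finite sums of modules $\calf\otimes e_m\cala$. So $\Gamma_*$ is an equivalence on noetherian objects, and hence on the two locally noetherian categories. The case $m=0$ of (\ref{einduced}) identifies $f$ with the ruling. \done

\begin{prop}
The map $\nu:\oy\lm\call$ is an isomorphism, and $X$ is a connected component of $\Hilb\oy$.
\end{prop}
\textbf{Proof.} The cokernel of $\nu$ is vertical by corollary~\ref{cdich}. Suppose it is non-zero. It is not zero-dimensional, as it would then split off from the torsion-free module $\call$. So it has a 1-critical quotient $G$.

Let $Z$ be the cone of $f^*Rf_*G\lm G$. Its cohomology modules are vertical, and $Z\simeq g^*Rg_*Z$ by proposition~\ref{peuler}i). So in the Grothendieck group of torsion modules, $G$ is an integer combination of fibres of $f$ and $g$. Let $a$ and $b$ be the respective sums of coefficients. Then $a+b=\ell(G)=1$, so (\ref{enum}) gives $\xi(-,G)=\xi(-,M^b_x)$.

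By (\ref{echi}), the torsion sheaf $f_{b+1*}G$ is non-zero. So $G$ contains some $M^{b+1}_y$. The quotient $S=G/M^{b+1}_y$ is vertical of dimension $\leq0$, and $\chi(X,Rf_*S)=1$. Also $R^1f_*S=0$, since all $\tau M_x$ are 1-pure. Hence $f_*S=\calo_x$ for some $x$, and the surjection $\call\lm S$ factors through $M_x$. As $\oy\lm M_x$ is surjective, so is $\oy\lm S$. But $S$ is a non-zero quotient of $\coker\nu$, a contradiction.

Now $H^i(M_x)=H^i(X,\calo_x)$ and $H^0(\tau M_x)=0$ by lemma~\ref{lcoh}. So every $M_x$ is a $K$-non-effective rational curve. By [CN, corollary~9.7], the Hilbert scheme is a smooth curve at each $M_x$. The image of $X$ is therefore a connected component, and it equals its normalisation $X$. \done

\section{A proper surface which is not ruled} \label{scounter}

In this section we show that the axioms for a non-commutative smooth proper surface do not imply theorem~\ref{tmain}iv). The example is related to [CN, example~7.8].

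\begin{eg} \label{ecounter}
There is a non-commutative smooth proper surface, with a continuous finitely partitive dimension function, which has an extremal Mori contraction that is not the ruling of a non-commutative ruled surface.
\end{eg}
Let $X$ be a smooth projective curve. Let $\Mod Y$ be the category of $\Z$-graded quasi-coherent $\ox[t]$-modules, with $\deg t=1$, on which $t$ is locally nilpotent. It is strongly noetherian. A noetherian object is a finite sequence of maps $\cdots\lm\calf_i\lm\calf_{i+1}\lm\cdots$ of coherent sheaves. As usual for representations of a quiver, there is an exact triangle
$$\Rhom(\calf,\calg)\lm\bigoplus_i\Rhom_X(\calf_i,\calg_i)\lm\bigoplus_i\Rhom_X(\calf_i,\calg_{i+1}).$$
So $Y$ is Ext-finite of global dimension two. Serre duality on $X$ gives Serre duality on $Y$, with $(\tau\calf)_{i+1}=\calf_i\otimes\w_X$.

Give a non-zero module dimension 1 if it has finite length, and dimension 2 otherwise. This function is exact, compatible with $\tau$, continuous and finitely partitive. Let $\oy$ be $\ox$ placed in degree zero, which is 2-critical. The conditions on zero-dimensional modules are vacuous. The Hilbert schemes are closed subschemes of finite products of Quot schemes of $X$. There are no shrunken flat deformations, because Hilbert polynomials on $X$ are constant in flat families. So all the axioms of [CN, section~3] hold.

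Let $M$ be $\calo_x$ placed in degree zero. It is simple and hence 1-critical. The triangle gives
$$h^0(M)=h^1(\tau M)=1,\qquad h^1(M)=h^0(\tau M)=0,\qquad M^2=0 .$$
The Hilbert system consists of all the $\calo_x$, so $M$ is extremal. The contraction $f^*$ places a sheaf in degree zero, and $\nu$ is an isomorphism. However, the fibres of $f$ are simple, whereas each fibre of a ruled surface has a point module as a proper quotient.

\vspace{5mm}

\textbf{\large References}

\begin{itemize}
\item[{[A]}] M. Artin, ``Some problems on three-dimensional graded domains'', in Representation theory and algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{238}, p.1-19
\item[{[AZ94]}] M. Artin, J. Zhang, ``Noncommutative projective schemes'', Adv. Math. \textbf{109} (1994), p.228-87
\item[{[AZ01]}] M. Artin, J. Zhang, ``Abstract Hilbert schemes'', Algebr. Represent. Theory \textbf{4} (2001), p.305-94
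\item[{[BGL]}] D. Baer, W. Geigle, H. Lenzing, ``The preprojective algebra of a tame hereditary Artin algebra'', Comm. Algebra \textbf{15} (1987), p.425-57
\item[{[Bell]}] J. Bell, ``Division algebras of Gelfand-Kirillov transcendence degree 2'', Israel J. Math. \textbf{171} (2009), p.51-60
\item[{[CS]}] A. Canonaco, P. Stellari, ``Twisted Fourier-Mukai functors'', Adv. Math. \textbf{212} (2007), p.484-503
\item[{[CC]}] D. Chan, K. Chan, ``Rational curves and ruled orders on surfaces'', arXiv:1106.6086
\item[{[CN]}] D. Chan, A. Nyman, ``Non-commutative Mori contractions and $\PP^1$-bundles'', arXiv:0904.1717
\item[{[Gab]}] P. Gabriel, ``Des cat\'egories ab\'eliennes'', Bull. Soc. Math. France \textbf{90} (1962), p.323-448
\item[{[GL]}] W. Geigle, H. Lenzing, ``Perpendicular categories with applications to representations and sheaves'', J. Algebra \textbf{144} (1991), p.273-343
\item[{[KM]}] J. Koll\'ar, S. Mori, ``Birational geometry of algebraic varieties'', Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press (1998)
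\item[{[La]}] S. Langton, ``Valuative criteria for families of vector bundles on algebraic varieties'', Ann. of Math. \textbf{101} (1975), p.88-110
\item[{[Ny]}] A. Nyman, ``An abstract characterization of noncommutative projective lines'', arXiv:1704.04544
\item[{[Ra]}] E. Rains, ``The birational geometry of noncommutative surfaces'', arXiv:1907.11301
\item[{[Ri]}] C. M. Ringel, ``Infinite dimensional representations of finite dimensional hereditary algebras'', Symposia Math. \textbf{23} (1979), p.321-412
\item[{[VdB]}] M. Van den Bergh, ``Non-commutative $\PP^1$-bundles over commutative schemes'', Trans. Amer. Math. Soc. \textbf{364} (2012), p.6279-313, arXiv:math/0102005
\end{itemize}

\end{document}
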